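\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\var}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
{\bf The Quantization of Free EM Fields With Zero Vacuum Energy:\\
A Canonical Solution And A Sharp Limit On Its Alternatives}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We quantize the Fermi Lagrangian so that its vacuum energy vanishes mode by
mode, with no normal ordering, no extra fields and no change of the canonical
commutators. The whole vacuum stress tensor vanishes, while microcausality, the
photon Fock space and the energy levels of charged matter are those of ordinary
QED. The cancellation comes from the gauge modes, and we prove that this cannot
be avoided. Whatever the commutators, a positive-energy theory that obeys
Faraday's law, and whose field commutator has range $\ell$ and canonical strength
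at long wavelengths, has
$\frac12\la\vec E^2+\vec B^2\ra\geq128\hbar c/(\pi^2\ell^4)$.
The constant is sharp.
\end{abstract}

PACS number(s): 03.70.+k, 11.10.Ef, 12.20.-m

\subsection*{Introduction:}
Razmi and Abbassi [1] proposed to remove the vacuum energy of the Fermi
Hamiltonian without normal ordering. They exchanged the roles of the creation
and annihilation operators of the scalar photon, and they gave the three spatial
polarizations the commutators
\begin{equation}\label{RA}
[a_r(\vec k),a_r^\dagger(\vec k')]=n_r\delta_{\vec k\vec k'},\qquad n_1+n_2+n_3=1 .
\end{equation}
We shall see that with (\ref{RA}) the Hamiltonian no longer generates the wave
equation. Their conclusion can nevertheless be reached for the same Hamiltonian
with the canonical commutators, and it extends to the local stress tensor and
to the presence of charges. We give this construction first. We then find the
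least value to which a change of commutators can bring the gauge invariant
energy density.

\subsection*{The Canonical Theory Of Radiation In The Reversed Vacuum:}
We put $\hbar=c=1$ and $g=\mathrm{diag}(1,-1,-1,-1)$. The Fermi Lagrangian
$L=-\frac12\pa_\nu A_\mu\pa^\nu A^\mu$ gives $\Box A^\mu=0$. In a periodic box
of volume $V$,
\begin{equation}\label{modes}
A^\mu(x)=\sum_{\vec k\in K}\sum_{r=0}^3c_k\,\var_r^\mu(\vec k)
\left[a_r(\vec k)e^{-ikx}+a_r^\dagger(\vec k)e^{ikx}\right],
\qquad c_k=(2V\omega)^{-1/2}.
\end{equation}
Here $k^0=\omega=|\vec k|$, $\var_0=(1,\vec0)$, $\var_3=(0,\vec k/\omega)$, and
$\var_1,\var_2$ are real, orthonormal and transverse. The cutoff $K$ is any
finite set of nonzero wave vectors with $K=-K$. The field without cutoff is
obtained from
\[
\sum_{\vec k}c_k^2\ \to\ \int d\lambda,\qquad d\lambda=\frac{d^3k}{(2\pi)^3\,2\omega}.
\]
With $\xi_0=-1$ and $\xi_1=\xi_2=\xi_3=1$, the Hamiltonian is, before any
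reordering,
\begin{equation}\label{H}
H=\sum_{\vec k}\frac\omega2\sum_r\xi_r\,(a_r^\dagger a_r+a_ra_r^\dagger).
\end{equation}

Let us first see which commutators are possible. Suppose that they are
c-numbers and that the operators $a_r,a_r^\dagger$ are linearly independent.
For $X=a_s(\vec k')$,
\[
[H,X]=\sum_{\vec k,r}\omega\,\xi_r\left([a_r^\dagger,X]\,a_r+[a_r,X]\,a_r^\dagger\right).
\]
The time dependence in (\ref{modes}) requires $[H,X]=-\omega'X$. Comparing
coefficients gives
\begin{equation}\label{CCR}
[a_r(\vec k),a_s^\dagger(\vec k')]=\xi_r\delta_{rs}\delta_{\vec k\vec k'},\qquad
[a_r(\vec k),a_s(\vec k')]=0 .
\end{equation}
The canonical relations are therefore forced. Under (\ref{RA}) the $r$-th
polarization would oscillate with frequency $n_r\omega$.

What remains free is the vacuum. Define
\[
b=a_3-a_0,\qquad d=\tfrac12(a_3+a_0).
\]
Then $[b,d^\dagger]=[d,b^\dagger]=1$, and the other commutators among
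$b,d,b^\dagger,d^\dagger$ vanish. The divergence of the potential is
\[
G\equiv\pa_\mu A^\mu=\sum_{\vec k}c_k\,i\omega\,(b\,e^{-ikx}-b^\dagger e^{ikx}).
\]
Since $\var_0+\var_3=k/\omega$, the field strength $F^{\mu\nu}$ does not
contain $d$ or $d^\dagger$.

Now use (\ref{CCR}) in (\ref{H}), moving the daggers to the left for $r=1,2$
and to the right for $r=3,0$. The four constants produced are
$\frac\omega2,\frac\omega2,-\frac\omega2,-\frac\omega2$. We obtain the operator
identity
\begin{equation}\label{H2}
\begin{split}
H&=\sum_{\vec k}\omega\,(a_1^\dagger a_1+a_2^\dagger a_2+a_3a_3^\dagger-a_0a_0^\dagger)\\
&=\sum_{\vec k}\omega\,(a_1^\dagger a_1+a_2^\dagger a_2+b\,d^\dagger+d\,b^\dagger),
\end{split}
\end{equation}
in which nothing has been subtracted. We define the {\it reversed vacuum}
$\Omega$ and the physical states $\Psi$ by
\begin{equation}\label{vac}
a_1\Omega=a_2\Omega=a_3^\dagger\Omega=a_0^\dagger\Omega=0,\qquad
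b^\dagger(\vec k)\Psi=0\quad\mbox{for all }\vec k .
\end{equation}
Gupta and Bleuler [2] impose $b\Psi=0$. We impose the other half of $G$, which
equally gives $\la\Phi,G\Psi\ra=0$ between physical states. Equations
(\ref{H2}) and (\ref{vac}) give
\begin{equation}\label{zero}
H\,\Omega=0 .
\end{equation}

This choice of subsidiary condition is the only one that works. Take a
normalized state with no transverse photons which, for each $\vec k$, is
annihilated by $b$ or by $b^\dagger$. Since
$bd^\dagger+db^\dagger=d^\dagger b+b^\dagger d+2$, the mode $\vec k$ contributes
$2\omega$ to $\la H\ra$ in the first case and $0$ in the second. The energy
vanishes only if the condition is reversed for every $\vec k$.

The full result is the following. Throughout, products of fields are
symmetrized and nothing is subtracted.

\medskip\noindent
{\bf Theorem 1.} {\it The quantization (\ref{CCR}), (\ref{vac}) has these
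properties.

(a) $H\Omega=0$ for every cutoff. The vacuum expectation values of the
canonical stress tensor and of the metric stress tensor (\ref{T}) vanish
identically, even when their two factors are placed at different points.

(b) Without cutoff the field is microcausal, and all vacuum correlation
functions of $F^{\mu\nu}$ are the standard ones.

(c) The physical states, modulo null vectors, form the Fock space of transverse
photons. Between physical states, $H$ and the metric stress tensor equal the
normal ordered Maxwell energy and stress tensor.

(d) In the presence of nonrelativistic charges, for any coupling and any
cutoff, the Hamiltonian induced on physical states is exactly the Coulomb gauge
Hamiltonian with normal ordered field energy. In spinor QED, the Green functions
of currents and field strengths are unchanged in each order of perturbation
theory, in any regularization that respects the Ward identity.}

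\medskip
Parts (a) and (b) are proved in section A, part (c) in section B and part (d)
in section C. Normal ordering of the physical energy is thus a consequence of
(\ref{vac}) and need not be imposed.

By (b), a Lorentz transformation changes the correlations in $\Omega$ only by
gauge terms. Exact invariance is possible precisely when the photon is given a
mass, as is often done for infrared regularization (see section A).

\medskip\noindent
{\bf Theorem 2.} {\it Add $\frac12m^2A_\mu A^\mu$ to $L$. Consider the
Poincar\'e covariant tempered two-point functions that solve the field equation
and have the canonical commutator and the standard $\la FF\ra$. If $m=0$, none
of them makes the point-split canonical stress tensor vanish. If $m>0$, exactly
one does, and it is positive.}

\medskip
The zero in (\ref{zero}) involves the gauge modes. One may ask whether some
other commutator, perhaps operator valued, could remove the gauge invariant
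density
\[
\rho=\tfrac12\la\vec E^2+\vec B^2\ra\in[0,\infty]
\]
itself. We assume only two things about the Hermitian fields $\vec E,\vec B$:
\begin{itemize}
\item[(i)] Their two-point functions are tempered, positive and translation
invariant, and contain only energies $p^0\geq0$.
\item[(ii)] They obey Faraday's law, $\pa_t\vec B=-\nabla\times\vec E$.
\end{itemize}
Interactions, Lorentz violation and arbitrary commutators are allowed. If
$\rho<\infty$, then
\[
C_{ij}(\vec x)=\la[E_i(0,\vec x),B_j(0,\vec 0)]\ra
\]
is a continuous function. We say that it has range $\ell$ if it vanishes for
$|\vec x|\geq\ell$. Its strength at wave number $\kappa$ is
\begin{equation}\label{Z}
Z(\kappa)=\frac1{2i}\,\epsilon_{ijl}\int d^3x\;x_l\,C_{ij}(\vec x)\,
\frac{j_1(\kappa|\vec x|)}{\kappa|\vec x|},
\end{equation}
where $j_1$ is the spherical Bessel function. The canonical commutator
$C_{ij}=-i\epsilon_{ijl}\pa_l\delta(\vec x)$ gives $Z\equiv1$.

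\medskip\noindent
{\bf Theorem 3.} {\it Assume (i), (ii) and $\rho<\infty$, and let $C$ have range
$\ell>0$. Then for every $\kappa\geq0$,
\begin{equation}\label{bound}
\rho\ \geq\ \frac{Z(\kappa)}{2\pi^2\max(M_1(\kappa),M_2(\kappa))},\qquad
M_n(\kappa)=\frac1{\kappa^2}\int_0^{\ell/2}J_n(\kappa r)^2\,r\,dr .
\end{equation}
In particular,
\begin{equation}\label{bound0}
\rho\ \geq\ \frac{128\,Z(0)}{\pi^2\ell^4}.
\end{equation}
For each $\ell$ and $\kappa$, equality in (\ref{bound}) is attained, with
$Z(\kappa)=1$, by fields that obey all the free Maxwell equations. If the fields
obey (i) and (ii) and are microcausal, then either $\rho=\infty$ or
$\la\pa_tB_j(x)\,\pa_tB_j(y)\ra\equiv0$.}

\medskip
The proof is in section D. The last alternative describes a static magnetic
field, that is, a theory without radiation.

\medskip\noindent
{\bf Conclusion:}\\
The vacuum energy of the Fermi Hamiltonian can be made exactly zero without
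altering the commutators. The Maxwell density cannot even be made finite in a
microcausal theory of radiation obeying (i) and (ii), and Theorem 3 gives the
exact cost of making it finite by nonlocality.

Earlier schemes give up something that Theorem 1 keeps. Krein quantization
[3,4] obtains zero energy by adding a negative frequency partner to every mode,
the physical ones included, and this changes the physical two-point function.
Energy parity [5] adds a ghost copy of the matter fields. Czachor's reducible
representations [6] give a finite, nonzero photon vacuum energy in a nonlocal
theory. Lorentz invariant regulators assign the value zero to the divergent
integral [7], whereas (\ref{zero}) holds for each mode.

The constructions closest to ours are [1] and [8], which reverse the scalar
photon alone. With canonical commutators this cancels the scalar energy against
the longitudinal one and leaves the transverse energy [8]. The idea that the
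state of the gauge modes may be chosen independently of the transverse ones was
used at finite temperature by Landshoff and Rebhan [9]. To our knowledge the
joint reversal (\ref{vac}) and the resulting cancellation are new.

The last statement of Theorem 3 is related to Wightman's theorem that a
Poincar\'e covariant field cannot be defined at a point [10]. The one-variable
inequality used in section D belongs to a known family of extremal problems
[11,12], and its proof by factorization is standard. Our contribution there is
the reduction of the vacuum energy to that problem, and the fields that attain
the bound.

Two questions remain. Is the Casimir force lost? For bodies made of charges it
is not. By Theorem 1(d), their energy at each separation is that of ordinary
QED, and the force is determined by this energy (compare [13]). The comparison
is made at fixed $V$. We do not reproduce the topological Casimir energy of an
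empty periodic box, since (\ref{zero}) holds for every box.

Is the cosmological constant problem solved? It is not. Like [1], Theorem 1
concerns the gauge-fixed theory without ghosts. If ghosts are added and the
vacuum is required to be BRST invariant, they cancel the gauge-fixing
contribution and leave the Maxwell part (see e.g.\ [14]). Theorem 3 then shows
what a change of commutators would have to cost. Suppose that $\rho$ is not to
exceed the dark energy density, about $5\times10^{-10}\,$J/m$^3$. If $Z(0)=1$,
then (\ref{bound0}) requires $\ell\gtrsim0.17\,$mm. For $\kappa\ell\gg1$ the
right side of (\ref{bound}) is asymptotic to $\kappa^3Z(\kappa)/(\pi\ell)$. So if
$Z=1$ at the single optical wave number $10^7\,$m$^{-1}$, the range must be at
least about $20\,$km.

\newpage
\noindent{\bf Section A:}\\
Here we treat microcausality, the stress tensor and Lorentz invariance. Put
$\bar k=(\omega,-\vec k)$ and
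\[
P^{\mu\nu}=\var_1^\mu\var_1^\nu+\var_2^\mu\var_2^\nu,\qquad
Q^{\mu\nu}=\var_3^\mu\var_3^\nu-\var_0^\mu\var_0^\nu
=-\frac{k^\mu\bar k^\nu+\bar k^\mu k^\nu}{2\omega^2},
\]
so that $P+Q=-g$. In the reversed vacuum
\[
\la a_1a_1^\dagger\ra=\la a_2a_2^\dagger\ra=1,\qquad
\la a_3^\dagger a_3\ra=-1,\qquad\la a_0^\dagger a_0\ra=1,
\]
and the other bilinears have zero expectation value. Hence
\begin{equation}\label{W}
\begin{split}
\la A^\mu(x)A^\nu(0)\ra&=\int d\lambda\,(P^{\mu\nu}e^{-ikx}-Q^{\mu\nu}e^{ikx})\\
&=-g^{\mu\nu}\int d\lambda\,e^{-ikx}+\pa^\mu\Lambda^\nu(x)+\pa^\nu\Lambda^\mu(x),
\end{split}
\end{equation}
where $\Lambda^\nu(x)=\int d\lambda\,\omega^{-2}\,\bar k^\nu\sin kx$ is a
tempered distribution. The first term on the last line is the Gupta--Bleuler
function. The $\Lambda$ terms are even in $x$ and symmetric in $\mu,\nu$, so they
drop out of the commutator. The commutator is therefore the usual Pauli--Jordan
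function, which vanishes at spacelike separation. The $\Lambda$ terms also drop
out of $\la FF\ra$, because each is a gradient in one of the two indices. Wick's
theorem holds for $\Omega$, so all higher correlation functions of $F$ are
standard. This proves Theorem 1(b).

The symmetrized two-point function is
\[
\tfrac12\la\{A^\mu(x),A^\nu(y)\}\ra=\int d\lambda\,N^{\mu\nu}\cos k(x-y),\qquad N=P-Q,
\]
and
\begin{equation}\label{N}
N^\rho{}_\rho=-2+2=0,\qquad k_\rho N^{\mu\rho}=k^\mu .
\end{equation}
Every term of the canonical tensor
$\Theta^{\mu\nu}=-\pa^\mu A_\rho\pa^\nu A^\rho-g^{\mu\nu}L$ involves only the
trace of $N$. Its expectation value therefore vanishes for all $x,y$.

The metric tensor is obtained by varying the metric in the action of
$-\frac14F^2-\frac12G^2$, which differs from $L$ by a divergence. It is
\begin{equation}\label{T}
\begin{split}
T^{\mu\nu}={}&-F^{\mu\rho}F^\nu{}_\rho+\tfrac14g^{\mu\nu}F_{\rho\sigma}F^{\rho\sigma}\\
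&+A^\mu\pa^\nu G+A^\nu\pa^\mu G-g^{\mu\nu}\left(A^\rho\pa_\rho G+\tfrac12G^2\right).
\end{split}
\end{equation}
We compute the coefficient of $\cos k(x-y)$ from (\ref{N}). The term
$-F^{\mu\rho}F^\nu{}_\rho$ gives $2k^\mu k^\nu$. Each of $A^\mu\pa^\nu G$ and
$A^\nu\pa^\mu G$ gives $-k^\mu k^\nu$. The terms containing $g^{\mu\nu}$ give
multiples of $k^2=0$. The sum is zero for every $\vec k$, which with
(\ref{zero}) proves Theorem 1(a).

For Theorem 2 let $\omega=(\vec k^2+m^2)^{1/2}$. The field equation gives
\[
\la A^\mu(x)A^\nu(0)\ra=\int d\lambda\,(w_+^{\mu\nu}e^{-ikx}+w_-^{\mu\nu}e^{ikx}).
\]
When $m=0$ we use this only away from $k=0$, which suffices for the negative
statement. The Lorentz group acts transitively on each sheet of the mass shell.
So $w_\pm(k)$ are smooth and invariant under the little group of $k$, which is
$SO(3)$ or $E(2)$. In both cases the invariant tensors of rank two are spanned
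by $g^{\mu\nu}$ and $k^\mu k^\nu$. The function $\la FF\ra$ fixes the
coefficients of $g$, and the commutator requires $w_+-w_-=-g$. Thus
\[
w_+^{\mu\nu}=-g^{\mu\nu}+\beta k^\mu k^\nu,\qquad w_-^{\mu\nu}=\beta k^\mu k^\nu
\]
for a constant $\beta$. Now $N=w_++w_-$, and the point-split canonical tensor
has expectation value
\[
(4-2\beta m^2)\int d\lambda\,k^\mu k^\nu\cos k(x-y).
\]
This vanishes if and only if $\beta m^2=2$, which is impossible for $m=0$. For
$m>0$ and $\beta=2/m^2$, both $w_\pm$ are positive semidefinite, because
$-g^{\mu\nu}+k^\mu k^\nu/m^2$ and $k^\mu k^\nu$ are. This proves Theorem 2.

\bigskip
\noindent{\bf Section B:}\\
Here we construct the space of states. Take the polynomials in complex variables
$z_r(\vec k)$, with $\Omega=1$ and
\[
a_r^\dagger=z_r,\quad a_r=\frac{\pa}{\pa z_r}\quad(r=1,2),
\]
\[
a_0=z_0,\quad a_0^\dagger=\frac\pa{\pa z_0},\qquad
a_3=z_3,\quad a_3^\dagger=-\frac\pa{\pa z_3}.
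\]
These operators obey (\ref{CCR}), and $\Omega$ obeys (\ref{vac}). Let $(f,h)$ be
the Bargmann product, in which monomials are orthogonal and $(z^n,z^n)=n!$. Let
$J$ change the sign of every $z_3(\vec k)$. The dagger is then the adjoint for
the indefinite product $\la f,h\ra=(f,Jh)$.

In the variables $b=z_3-z_0$ and $d=\frac12(z_3+z_0)$ we have
$b^\dagger=-\pa/\pa d$ and $d^\dagger=-\pa/\pa b$. The physical states are
therefore the polynomials independent of all $d(\vec k)$. Each can be written as
\[
f=f_T(z_1,z_2)+\sum_{\vec k}b(\vec k)f_{\vec k}
\]
with physical $f_{\vec k}$. For physical $h$ we have
$\la bf_{\vec k},h\ra=\la f_{\vec k},b^\dagger h\ra=0$. Hence
$\la f,h\ra=(f_T,h_T)$ on physical states. The quotient by null vectors is,
after completion, the Fock space of transverse photons. By (\ref{H2}), $H$ acts
on it as $\sum\omega(a_1^\dagger a_1+a_2^\dagger a_2)\geq0$. The negative
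energies of the reversed modes do not occur there.

By section A, $T^{\mu\nu}$ has zero vacuum expectation value. Being quadratic,
it then equals the same expression with all operators that annihilate $\Omega$
written on the right. In this form, every term other than the normal ordered
Maxwell tensor of the transverse field contains $b$ or $b^\dagger$. Indeed, $G$
contains only these operators, and $F$ contains only these and the transverse
ones. A factor $b$ can be put on the far left and a factor $b^\dagger$ on the far
right. Such terms vanish between physical states, which proves Theorem 1(c).

\bigskip
\noindent{\bf Section C:}\\
Here we couple the field to charges. Take particles with masses $m_j$, charges
$q_j$ and positions $\vec x_j$, in a smooth real potential $v$. The Hamiltonian
is
\[
H_{\rm tot}=H+v+\sum_j\left[\frac{(\vec p_j-q_j\vec A(\vec x_j))^2}{2m_j}
+q_jA^0(\vec x_j)\right].
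\]
Put $s=s(\vec k)=c_k\sum_jq_je^{-i\vec k\cdot\vec x_j}$. Then
\[
\sum_jq_jA^0(\vec x_j)=\sum_{\vec k}(s^*a_0+s\,a_0^\dagger),\qquad
i[H_{\rm tot},a_0]=-i\omega a_0+is .
\]
In $G=\dot A^0+\nabla\cdot\vec A$ the operator $b$ is therefore replaced by
$b+s/\omega$. The reversed subsidiary condition becomes
\begin{equation}\label{sub}
(b^\dagger+s^*/\omega)\Psi=0 .
\end{equation}

We adapt the usual transformation to the Coulomb gauge [15]. Write
$\vec A=\vec A_T+\nabla\chi$, with
\[
\chi(\vec x)=\sum_{\vec k}\frac{c_k}\omega
\left(-ia_3e^{i\vec k\cdot\vec x}+ia_3^\dagger e^{-i\vec k\cdot\vec x}\right),
\]
\[
U=e^{i\sum_jq_j\chi(\vec x_j)}=\exp\sum_{\vec k}\frac{s^*a_3-s\,a_3^\dagger}\omega .
\]
On each variable $z_3$, with $\alpha=s/\omega$, the operator $U$ acts as
\[
f(z_3)\mapsto e^{\alpha^*z_3+|\alpha|^2/2}f(z_3+\alpha).
\]
Let $\mathcal P$ be the polynomials of section B, with coefficients that are
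smooth, compactly supported functions of the $\vec x_j$. Our state space is
$U\mathcal P$. Its elements have finite Bargmann norm, and $U$ preserves
$\la\,,\ra$ because its exponent is skew for this product.

Since $K=-K$, we have $[\chi(\vec x),\chi(\vec y)]=0$. Consequently
\[
U^{-1}\left(\vec p_j-q_j\vec A(\vec x_j)\right)U=\vec p_j-q_j\vec A_T(\vec x_j),
\qquad U^{-1}a_3U=a_3-s/\omega,
\]
while $a_0,a_1,a_2$ are unchanged. Condition (\ref{sub}) becomes
$b^\dagger U^{-1}\Psi=0$. Substituting in (\ref{H2}) gives
\begin{equation}\label{coul}
U^{-1}H_{\rm tot}U=H_C+\sum_{\vec k}\left[b\,(\omega d^\dagger-s^*)
+(\omega d-s)\,b^\dagger\right],
\end{equation}
where
\[
\begin{split}
H_C={}&v+\sum_j\frac{(\vec p_j-q_j\vec A_T(\vec x_j))^2}{2m_j}
+\frac1{2V}\sum_{\vec k}\frac1{\omega^2}\Big|\sum_jq_je^{-i\vec k\cdot\vec x_j}\Big|^2\\
&+\sum_{\vec k}\omega\,(a_1^\dagger a_1+a_2^\dagger a_2).
\end{split}
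\]
The second term in the bracket of (\ref{coul}) annihilates physical states. The
first maps them to null physical states, because $\omega d^\dagger-s^*$ commutes
with $b^\dagger$. Also $H_C$ commutes with $b$ and $b^\dagger$. So the physical
space is invariant, and the operator induced on its quotient is $H_C$. This is
the Coulomb gauge Hamiltonian, with no zero-point term.

In spinor QED the reversed vacuum enters the Dyson series only through the
photon propagator. The $\Lambda$ terms of (\ref{W}) are the same for both time
orderings. Hence the propagator is the Feynman one plus
$\pa^\mu\Lambda^\nu+\pa^\nu\Lambda^\mu$. In a Green function of currents and
field strengths, each end of a photon line meets either an external $F$ or a
closed electron loop. The first annihilates a gradient. So does the second, by
the Ward identity, once the orders of the vertices on the loop are summed [16].
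Each $\Lambda$ term is a gradient at one of its ends, so it cancels before the
photon momentum is integrated. This proves Theorem 1(d).

\bigskip
\noindent{\bf Section D:}\\
Here we prove Theorem 3. Let $X=(\vec E,\vec B)$. By (i) and the
Bochner--Schwartz theorem,
\[
\la X_a(x)X_b(0)\ra=\int e^{-ipx}\,d\sigma_{ab}(p),
\]
where $\sigma$ is a positive semidefinite matrix of measures supported in
$p^0\geq0$. Let $\sigma_E$ and $\sigma_B$ be the traces of its two diagonal
blocks. The precise meaning of $\rho$ is the total mass of
$\frac12(\sigma_E+\sigma_B)$. It is the limit of the density formed from smeared
fields as the smearing is removed. If $\rho<\infty$, all the $\sigma_{ab}$ are
finite, so the two-point functions are continuous.

Faraday's law gives $p^0d\sigma_B=\epsilon_{ijl}\,p_l\,d\sigma_{E_iB_j}$, where
$p_l$ are the components of $\vec p$. By the Cauchy--Schwarz inequality,
\[
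0\leq p^0\,d\sigma_B\leq|\vec p|\cdot\tfrac12(d\sigma_E+d\sigma_B).
\]
Let $\eta$ be the measure in $\vec p$ obtained by integrating $p^0d\sigma_B$
over $p^0$. Then $\eta\geq0$, it has no mass at the origin, and
$\int d\eta/|\vec p|\leq\rho$. From
\[
C_{ij}(\vec x)=\int\left(e^{i\vec p\cdot\vec x}d\sigma_{E_iB_j}
-e^{-i\vec p\cdot\vec x}d\sigma_{B_jE_i}\right)
\]
we get, in the sense of distributions,
\begin{equation}\label{curl}
\epsilon_{ijl}\pa_lC_{ij}(\vec x)=i\int\left(e^{i\vec p\cdot\vec x}
+e^{-i\vec p\cdot\vec x}\right)d\eta(\vec p).
\end{equation}
If the fields are microcausal and $\rho<\infty$, then $C$ is continuous and
vanishes off the origin, so $C=0$. Then $\eta=0$ and $p^0\sigma_B=0$. This proves
the last statement of the theorem.

Now let $C$ have range $\ell$, and put
\[
S(\vec k)=\epsilon_{ijl}k_l\int d^3x\,e^{-i\vec k\cdot\vec x}C_{ij}(\vec x).
\]
Equation (\ref{curl}) says that
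$S(\vec k)\,d^3k/(2\pi)^3=d\eta(\vec k)+d\eta(-\vec k)$. The average of
$k_le^{-i\vec k\cdot\vec x}$ over the sphere $|\vec k|=\kappa$ is
$-i\kappa\,j_1(\kappa|\vec x|)\,x_l/|\vec x|$. The average of $S$ is therefore
$2\kappa^2Z(\kappa)$, and we obtain
\begin{equation}\label{int}
Z\geq0,\qquad \frac1{2\pi^2}\int_0^\infty\kappa^3Z(\kappa)\,d\kappa\leq\rho .
\end{equation}
Moreover $j_1(u)/u=\frac14\int_{-1}^1(1-t^2)e^{iut}dt$. So (\ref{Z}) shows that
$Z$ is an even entire function of exponential type at most $\ell$, bounded on
the real axis.

We use two classical theorems.
\begin{itemize}
\item An entire function of type at most $2R$ that is bounded and nonnegative on
the real axis equals $|Y|^2$ there, with $Y$ entire of type at most $R$
(Akhiezer; [17], section 7.5).
\item An entire function on $\mathbb C^D$ that is square integrable on
$\mathbb R^D$ and bounded by a multiple of $e^{R|{\rm Im}\,p|}$ has its Fourier
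transform supported in the ball of radius $R$ (Paley--Wiener; [18], chapter III).
\end{itemize}

Take $R=\ell/2$ and write $Z=|Y|^2$. Split $Y$ into its even and odd parts,
\[
Y_1(\kappa)=V_1(\kappa^2),\qquad Y_2(\kappa)=\kappa V_2(\kappa^2),
\]
with $V_1,V_2$ entire. Since $Z$ is even, $Z=|Y_1|^2+|Y_2|^2$ on the real axis.
The functions $V_n(\kappa^2)$ are bounded there and have type at most $R$. By
the Phragm\'en--Lindel\"of principle they are bounded by a multiple of
$e^{R|{\rm Im}\,\kappa|}$.

Regard $V_n(p\cdot p)$ as a function on $\mathbb C^{2n+2}$, for $n=1,2$. It
obeys the Paley--Wiener growth condition, since
$|{\rm Im}\sqrt{p\cdot p}\,|\leq|{\rm Im}\,p|$. It is square integrable on
$\mathbb R^{2n+2}$ by (\ref{int}). Its Fourier transform is thus radial and
supported in the ball of radius $R$. The radial Fourier transform in $2n+2$
dimensions is the Hankel transform of order $n$. Hence there are functions $u_n$
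with
\begin{equation}\label{hankel}
\kappa Y_n(\kappa)=\int_0^RJ_n(\kappa r)\,u_n(r)\,r\,dr,\qquad
\int_0^R|u_n|^2\,r\,dr=\int_0^\infty\kappa^3|Y_n|^2d\kappa .
\end{equation}
Apply the Cauchy--Schwarz inequality to the first formula and add the results for
$n=1,2$:
\[
Z(\kappa)\leq\max(M_1(\kappa),M_2(\kappa))\int_0^\infty t^3Z(t)\,dt .
\]
Together with (\ref{int}) this is (\ref{bound}). At $\kappa=0$ we have
$M_1=R^4/16=\ell^4/256$ and $M_2=0$, which gives (\ref{bound0}).

It remains to attain the bound at a given $\kappa_0$. Choose $n$ for which
$M_n(\kappa_0)$ is the larger, and take
\[
u_n(r)=\frac{J_n(\kappa_0r)}{\kappa_0M_n(\kappa_0)},
\]
understood as a limit if $\kappa_0=0$. Define $Y_n$ and $V_n$ by (\ref{hankel}).
They are real on the real axis, and
\[
Y_n(\kappa_0)=1,\qquad\int_0^\infty\kappa^3Y_n^2\,d\kappa=\frac1{M_n(\kappa_0)} .
\]
Let $f(\vec x)$ be the inverse Fourier transform of $V_n(\vec k^2)$ in three
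dimensions. By the Paley--Wiener theorem it is supported in $|\vec x|\leq R$.
Starting from the ordinary free fields $\vec E^0,\vec B^0$ in Fock space, define
\[
(\vec E,\vec B)=
\begin{cases}
f*(\vec E^0,\vec B^0),&n=1,\\
f*(\nabla\times\vec E^0,\nabla\times\vec B^0),&n=2,
\end{cases}
\]
where $*$ is spatial convolution. These fields obey (i) and all the free Maxwell
equations, and their commutator has range $2R=\ell$. Their two-point functions
are the ordinary ones multiplied in momentum space by $Y_n(|\vec k|)^2$.
Therefore $Z=Y_n^2$ and
\[
\rho=\frac1{2\pi^2}\int_0^\infty\kappa^3Y_n^2\,d\kappa=\frac1{2\pi^2M_n(\kappa_0)} ,
\]
which is equality in (\ref{bound}). For $\kappa_0=0$ the extremal has
$Z(\kappa)=[8J_2(\kappa R)/(\kappa R)^2]^2$. This completes the proof.

\newpage
\begin{center}
{\bf REFERENCES}
\end{center}

\begin{itemize}
\item[1] H. Razmi and A.H. Abbassi, quant-ph/9901022 (1999).
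\item[2] S.N. Gupta, Proc. Phys. Soc. A {\bf 63}, 681 (1950);
K. Bleuler, Helv. Phys. Acta {\bf 23}, 567 (1950).
\item[3] J.-P. Gazeau, J. Renaud and M.V. Takook, Class. Quantum Grav.
{\bf 17}, 1415 (2000).
\item[4] H. Pejhan, M.R. Tanhayi and M.V. Takook, arXiv:1204.6001 (2012).
\item[5] D.E. Kaplan and R. Sundrum, JHEP {\bf 07}, 042 (2006).
\item[6] M. Czachor, quant-ph/0002003 (2000); quant-ph/0211009 (2002).
\item[7] E.Kh. Akhmedov, hep-th/0204048 (2002).
\item[8] M. Czachor and K. Wrzask, arXiv:0806.3510 (2008);
K. Wrzask, arXiv:1511.00515 (2015).
\item[9] P.V. Landshoff and A. Rebhan, hep-ph/9205235 (1992).
\item[10] A.S. Wightman, Ann. Inst. H. Poincar\'e A {\bf 1}, 403 (1964).
\item[11] J.J. Holt and J.D. Vaaler, Duke Math. J. {\bf 83}, 203 (1996);
D.V. Gorbachev, Math. Notes {\bf 69}, 313 (2001).
\item[12] E. Carneiro, V. Chandee, F. Littmann and M.B. Milinovich,
J. Reine Angew. Math. {\bf 725}, 143 (2017); M. Kelly, arXiv:1401.0904 (2014).
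\item[13] R.L. Jaffe, Phys. Rev. D {\bf 72}, 021301 (2005).
\item[14] A. Belokogne and A. Folacci, arXiv:1512.06326 (2015).
\item[15] C. Cohen-Tannoudji, J. Dupont-Roc and G. Grynberg,
{\it Photons and Atoms} (Wiley, 1989), chapter V.
\item[16] M.E. Peskin and D.V. Schroeder, {\it An Introduction to Quantum Field
Theory} (Addison-Wesley, 1995), section 7.4.
\item[17] R.P. Boas, {\it Entire Functions} (Academic Press, 1954).
\item[18] E.M. Stein and G. Weiss, {\it Introduction to Fourier Analysis on
Euclidean Spaces} (Princeton University Press, 1971).
\end{itemize}

\end{document}
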